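\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{{\mathbf F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bew}{\begin{IEEEproof}}
\newcommand{\eb}{\end{IEEEproof}}

\begin{document}

\title{Excluding $Z_7$, $Z_3\times Z_3$ and $D_{10}$ for an extremal
$[72,36,16]$ code: a reduction by hand to three finite statements.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feulner and Nebe used three computer searches to show that the automorphism
group of an extremal self-dual code of length $72$ has order $5$ or order
dividing $24$. We reduce each of their three exclusions, by hand, to an
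equivalent explicit finite statement that refers to no list produced by
machine. We do not verify these three statements. The paper therefore
simplifies the preparatory part of the proof, but falls short of a complete
new proof of the theorem.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} binary code $C=C^{\perp}\leq\F_2^n$ is of {\em Type II}
if $4$ divides the weight of each of its words. Its minimum weight is then at
most $4\lfloor n/24\rfloor+4$ \cite{MS}, and $C$ is {\em extremal} in the
case of equality. Sloane \cite{Sloane} asked in 1973 for an extremal code of
length $72$. None has been found, and much work has gone into bounding the
symmetry that such a code could have. Our subject is the following result.

\begin{theorem}[Feulner and Nebe \cite{FN}]\label{FN}
If $C$ is an extremal Type II code of length $72$, then $|\Aut(C)|$ equals
$5$ or divides $24$.
\end{theorem}

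The new step in \cite{FN} is the exclusion of three subgroups by computer.
We aimed at a simpler complete proof and did not reach one. What we prove is
the next theorem, in which (A), (B) and (C) are the finite statements of
Theorems \ref{A}, \ref{B} and \ref{C}.

\begin{theorem}\label{main}
The statements (A), (B) and (C) are equivalent to the non-existence of an
extremal Type II code of length $72$ whose automorphism group contains
$Z_3\times Z_3$, $Z_7$ and $D_{10}$, respectively. Together they imply
Theorem \ref{FN}.
\end{theorem}

{\em We have not checked (A), (B) or (C), either by hand or by machine.}
They are true by \cite{FN} and Theorem \ref{main}, but only a direct check
would turn this paper into an independent proof of Theorem \ref{FN}.

We write $Z_n$ for the cyclic group of order $n$, $D_{10}$ for the dihedral
group of order $10$, $\one$ for the all-one vector and $\Tr$ for the trace
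from a finite field to $\F_2$. The element $\omega\in\F_4$ has order $3$, and
$\alpha\in\F_8$ satisfies $\alpha^3=\alpha+1$.

We use the following published facts. In (F1)--(F3), $C$ is an extremal
Type II code of length $72$.
\begin{itemize}
\item[(F1)] The prime divisors of $|\Aut(C)|$ lie in $\{2,3,5,7\}$
\cite{CP,P23,PT,HY}.
\item[(F2)] An automorphism of order $5$ or $7$ has exactly two fixed points
\cite{CP}. One of order $2$ or $3$ has none \cite{B2,B3}.
\item[(F3)] No automorphism has order $9$ \cite{Yankov} or $10$ \cite{Nebe}.
\item[(F4)] A self-dual binary code of length $72$ with minimum weight at
least $16$ is an extremal Type II code \cite{Rains}.
\item[(F5)] Up to equivalence, $e_8$ is the only Type II code of length $8$,
the Type II codes of length $16$ are $e_8\oplus e_8$ and $d_{16}^+$, and
$d_{12}^+$ is the only self-dual $[12,6,4]$ code \cite{Pless}. Every
Hermitian self-dual $[8,4,4]$ code over $\F_4$ is a monomial image of
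$\F_4\otimes e_8$ \cite{MOSW}.
\end{itemize}
Some of (F1)--(F3) rest on computations of their own. The proof in \cite{FN}
depends on them as well.

Baek and Kim \cite{BK} have recently obtained $|\Aut(C)|\leq 2$. They also
report on preprints of Tomar, who announces that $\Aut(C)$ is trivial, and of
McGuire, who excludes order $3$. All of these use exhaustive computer
searches, and we use none of their results. In Section \ref{seven} we borrow
from \cite{BK} the idea of shortening at a fixed word of weight $16$. The
decomposition in Section \ref{setup} is the standard one of Huffman
\cite{Huffman}, written in Mattson--Solomon form. The three fixed codes and
the type of the components in Section \ref{three} are already determined in
\cite{FN}, in part by machine. We derive them again.

The last assertion of Theorem \ref{main} follows from the first by Sylow
theory, without the computation of O'Brien and Willems \cite{OW} quoted in
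\cite{FN}. Similar arguments appear in \cite[Section 6]{Borello}. Suppose
that $G=\Aut(C)$ contains none of the three groups. By (F2) a Sylow
$2$-subgroup is semiregular on $72$ points, and a nontrivial Sylow
$5$-subgroup fixes two points and is semiregular on the other $70$. By (F3)
there is no subgroup of order $9$. So $|G|$ divides $120$ by (F1).

Let $P\leq G$ have order $5$. An involution normalizing $P$ would give
$Z_{10}$ or $D_{10}$. An element of order $3$ normalizing $P$ would fix the
two fixed points of $P$. Hence $P$ is its own normalizer, so $|G|/5$ divides
$24$ and is $1$ modulo $5$. This leaves $|G|=5$ or $30$. A group of order
$30$ contains $Z_{15}$, in which $P$ would be normal. Thus $|G|=5$.

\section{The general setup.}\label{setup}

Let $G$ be one of $Z_3\times Z_3$, $Z_5$, $Z_7$, acting on the coordinates
with $r$ regular orbits, called {\em blocks}, and $s$ fixed points. Identify
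each block with $G$. Choose one character
$\chi_i:G\to\overline{\F}_2^{\,*}$ from each class
$\{\chi,\chi^2,\chi^4,\ldots\}$ of nontrivial characters, and let $K_i$ be
the field generated by its values. By Fourier inversion every function
$G\to\F_2$ has a unique expression
\begin{equation}\label{fourier}
u\mapsto c_0+\sum_{i\geq1}\Tr(c_i\chi_i(u)),\quad c_0\in\F_2,\ c_i\in K_i .
\end{equation}
For $Z_3\times Z_3$ there are four fields $\F_4$, and for $Z_5$ there is one
field $\F_{16}$. On these a bar denotes the automorphism of order $2$. For
$Z_7$ there are two fields $\F_8$, and we take $\chi_2=\chi_1^{-1}$.

We apply \eqref{fourier} on each block and append the entries at the fixed
points to the coefficients $c_0$.

\begin{lemma}\label{dec}
The $G$-invariant codes are the direct sums of a binary code
$C_0\leq\F_2^{r+s}$ and $K_i$-linear codes $C_i\leq K_i^r$. Such a sum is
self-dual if and only if $C_0$ is self-dual and
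\begin{itemize}
\item[(a)] for $Z_3\times Z_3$ and $Z_5$, each $C_i$ with $i\geq 1$ is
Hermitian self-dual;
\item[(b)] for $Z_7$, we have $C_2=C_1^{\perp}$.
\end{itemize}
\end{lemma}

\bew
Translation by $u$ multiplies $c_i$ by $\chi_i(u)$. So $\F_2$ and the $K_i$
are pairwise non-isomorphic simple modules for the semisimple algebra
$\F_2G$, which acts on $K_i$ by all scalars. A submodule is the sum of its
isotypic components, and this is the first claim.

As $|G|$ is odd, $\sum_u\chi(u)$ is $1$ for the trivial character and $0$
for the others. Expanding the traces, the inner product on a block becomes
$c_0c_0'+\sum_i\Tr(c_i\overline{c_i'})$ in case (a) and
$c_0c_0'+\Tr(c_1c_2'+c_2c_1')$ in case (b). Two $K_i$-linear codes are
orthogonal for the trace of a form exactly when they are orthogonal for the
form itself.
\eb

\begin{rem}\label{rotate}{\rm
Translating a single block by $u$ gives an equivalent $G$-invariant code
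with the same $C_0$. It multiplies one coordinate of each $C_i$ by
$\chi_i(u)$.}
\end{rem}

\section{The case $Z_3\times Z_3$.}\label{three}

Let $C$ be an extremal Type II code of length $72$ and let
$G=\F_3^2\leq\Aut(C)$. By (F2) the coordinates form a set $X\times G$ with
$|X|=8$. Take $\chi_i=\omega^{\ell_i}$, where
$$(\ell_1,\ell_2,\ell_3,\ell_4)(u)=(u_1,\ u_2,\ u_1+u_2,\ u_1-u_2).$$
A {\em Hamming code} is a copy of $e_8$ in $\F_2^X$, and its {\em tetrads}
are the supports of its words of weight $4$. Any three points of $X$ lie in
a tetrad.

\begin{lemma}\label{shape}
There are Hamming codes $H_0,\ldots,H_4$ and maps $\varphi_i:X\to\F_3$ such
that $C$ consists of the words
\begin{equation}\label{code}
(x,u)\mapsto h(x)+\sum_{i=1}^4
\Tr\big(\omega^{\varphi_i(x)+\ell_i(u)}c_i(x)\big)
\end{equation}
with $h\in H_0$ and $c_i\in\F_4\otimes H_i$. Moreover
$H_0\cap H_i=\langle\one\rangle$ for $i\geq1$.
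\end{lemma}

\bew
A word $h\in C_0$ gives a binary word of weight $9\wt(h)$. So $C_0$ is of
Type II and is a Hamming code $H_0$. For $c\neq0$ the function
$\Tr(c\chi_i)$ vanishes exactly on an affine line of $G$, so it has weight
$6$. Hence $C_i$ has minimum weight at least $3$. Its weights are even,
since it is Hermitian self-dual over $\F_4$. Now (F5) gives \eqref{code}.

If $H_0$ and $H_i$ had a common tetrad, we could take $h$ and $c_i$ to be its
indicator function and the other terms to be zero. This word has weight $3$
on four blocks and vanishes elsewhere, which is impossible.
\eb

The group $\GL_2(3)$, applied to all blocks at once, permutes the kernels of
the $\ell_i$ as $S_4$ and preserves the form \eqref{code}. So we may reorder
$H_1,\ldots,H_4$ at will. Afterwards Remark \ref{rotate} lets us assume that
$\varphi_1=\varphi_2=0$. Adding a constant to $\varphi_i$ does not change
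the code.

\begin{lemma}\label{nothree}
No three of $H_1,\ldots,H_4$ are equal.
\end{lemma}

\bew
Suppose that $H_1=H_2=H_3$ and $\varphi_1=\varphi_2=0$. The map $\varphi_3$
takes some value at least three times, and we may assume that this value is
$0$. Let $T$ be a tetrad of $H_1$ through three zeros of $\varphi_3$. In
\eqref{code} let $c_1=c_2=c_3$ be the indicator function of $T$, and let
$h=c_4=0$.

On a block $x\in T$ this word is $1$ plus the sum of the indicator functions
of the lines $u_1=0$, $u_2=0$ and $u_1+u_2=-\varphi_3(x)$. Its weight there
is $2$ if the lines are concurrent, that is, if $\varphi_3(x)=0$, and $6$
otherwise. So the word is nonzero of weight at most $2+2+2+6=12$.
\eb

We now identify $X$ with $\F_8$ in such a way that $H_0$ is the code of
affine functions $\varepsilon+\Tr(ax)$. For $v\in\F_8$ put
$$N_v:=\{x\mapsto\varepsilon+\Tr(b(x+v)^6)\mid
\varepsilon\in\F_2,\ b\in\F_8\}.$$

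\begin{lemma}\label{eight}
The Hamming codes that meet $H_0$ in $\langle\one\rangle$ are the eight codes
$N_v$. The group $\Aut(H_0)$ acts on the labels $v$ as the full affine group
of $\F_8\cong\F_2^3$.
\end{lemma}

\bew
The map $x\mapsto x^6$ permutes $\F_8$, so $N_0$ is a Hamming code.
Comparing polynomials of degree less than $8$ gives
$N_0\cap H_0=\langle\one\rangle$.

Hamming codes correspond to the totally singular $3$-spaces of the
$6$-dimensional quadratic space $\one^\perp/\langle\one\rangle$ with form
$\wt/2$. Those complementary to $H_0/\langle\one\rangle$ are graphs over
$N_0/\langle\one\rangle$ and correspond to alternating $3\times3$ matrices.
So there are eight of them.

Suppose that translation by $v\neq0$ preserves one of these eight codes. An
involution of a binary $4$-space fixes a $2$-space, so the translation fixes
a tetrad. This tetrad is a union of two cosets of $\{0,v\}$, hence an affine
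plane, hence a tetrad of $H_0$. That is a contradiction. So the translations
act regularly on the eight codes, which are therefore the $N_v$.

The stabilizer of $N_0$ is thus a complement to the translations in
$\Aut(H_0)=\F_2^3\rtimes\GL_3(2)$. It acts on the labels by conjugating the
translations, that is, as $\GL_3(2)$.
\eb

\begin{theorem}\label{A}
The non-existence of an extremal Type II code of length $72$ with
$Z_3\times Z_3\leq\Aut(C)$ is equivalent to the following statement.

{\rm (A)} Let $H_i=N_{v_i}$, where $(v_1,\ldots,v_4)$ is one of
$$(0,0,1,1),\ (0,0,1,\alpha),\ (0,1,\alpha,1+\alpha),\
(0,1,\alpha,\alpha^2).$$
Let $\varphi_1=\varphi_2=0$, and let $\varphi_3,\varphi_4:\F_8\to\F_3$ vanish
at $0$. Then the code \eqref{code} has a nonzero word of weight less than
$16$.
\end{theorem}

\bew
Four points of $\F_2^3$, no three of them equal, form two double points, or
one double and two single points, or a plane, or an affine basis. The list
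represents these four types. By Lemmas \ref{shape}--\ref{eight} and the
normalizations above, an extremal code is equivalent to a counterexample to
(A). Conversely, every code \eqref{code} is $G$-invariant and self-dual by
Lemma \ref{dec}. So a counterexample to (A) is extremal by (F4).
\eb

\begin{rem}{\rm
Statement (A) concerns $4\cdot3^{14}=19{,}131{,}876$ explicit codes. The
search in \cite{FN} runs through $7146^2+2940^2=59{,}708{,}916$ pairs, after
several orbit and equivalence computations. Lemmas \ref{shape} and
\ref{eight} leave $8\cdot3^7=17{,}496$ choices for each $C_i$, which agrees
with the length of the list computed there.}
\end{rem}

\section{Automorphisms of order seven.}\label{seven}

Let $C$ be an extremal Type II code of length $72$ with an automorphism of
order $7$. By (F2) there are ten blocks and two fixed points. We identify
each block with $\F_8^*$ and write $A:=C_1$, so that $C_2=A^\perp$. Let
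$w(a,b)$ be the weight of the function $x\mapsto\Tr(ax+bx^{-1})$ on $\F_8^*$.

\begin{lemma}\label{w7}
For $(a,b)\neq(0,0)$ we have
$$w(a,b)=\begin{cases}
4&\text{if }\Tr(ab)=0,\\
6&\text{if }ab=1,\\
2&\text{otherwise.}\end{cases}$$
\end{lemma}

\bew
The case $ab=0$ is clear. Otherwise the weight depends only on $ab$, and only
up to squaring. Since $\Tr(\alpha^k)=1$ exactly for $k=0,3,5,6$, we get
$w(1,1)=6$ and $w(1,\alpha)=4$. This accounts for all $7$ words of weight $6$
and all $35$ words of weight $4$. The remaining $21$ nonzero even words have
weight $2$.
\eb

\begin{lemma}\label{fix7}
The blocks can be numbered so that $C_0$ is the code $d_{12}^+$ with the six
pairs $\{1,2\},\ldots,\{9,10\}$ and the pair of fixed points.
\end{lemma}

\bew
A word of weight $2$ in $C_0$ would give a word of weight at most $14$ in
$C$. So $C_0\cong d_{12}^+$ by (F5). This code consists of the unions of an
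even number of its six pairs and of one parity class of transversals to the
pairs. If the fixed points lay in different pairs, some union of two pairs
would give a word of weight $22$.
\eb

From now on a {\em pair} means one of the five pairs of blocks. For
$a,b\in\F_8^{10}$ put $w_i:=w(a_i,b_i)$ and $s_j:=w_{2j-1}+w_{2j}$. Let
$\epsilon\in\{0,1\}$ be the parity of the number of $j$ with $s_j>7$, and put
\begin{align*}
\mu_1&:=2\epsilon+\sum_{j=1}^5\min(s_j,14-s_j),\\
\mu_2&:=1+\sum_{j=1}^5\big(7-|w_{2j-1}-w_{2j}|\big).
\end{align*}
Then $\mu(a,b):=\min(\mu_1,\mu_2)$ is the least weight of a word obtained by
adding a word of $C_0$ to $(a,b)$.

Indeed, a union of pairs complements any set of the five pairs, and adds the
two fixed points if this set has odd size. Each $s_j$ is even, so leaving the
better choice for a pair costs at least $2$ and saves at most $2$. This gives
$\mu_1$. A transversal complements an arbitrary block in each pair and adds
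one fixed point. This gives $\mu_2$.

\begin{lemma}\label{twopairs}
No nonzero word of $A$ or $A^\perp$ is supported on two pairs. In particular
$4\leq\dim A\leq6$.
\end{lemma}

\bew
Such a word with at most three nonzero entries has binary weight at most
$12$. One with four nonzero entries has binary weight $16$, and complementing
its four blocks gives weight $12$. By duality, both codes project onto
$\F_8^4$ on any two pairs.
\eb

This disposes by hand of the case $\dim A=3$ in \cite[Table I]{FN}.

We call $K\leq\F_8^8$ a {\em start code} if it has a generator matrix of one
of the following two kinds.
\begin{itemize}
\item[(i)] There are two rows. For $1\leq j\leq4$, columns $2j-1$ and $2j$
are distinct points of $\PG(1,8)$. The first two columns are the unit
vectors.
\item[(ii)] There are three rows. For $1\leq j\leq 4$, columns $2j-1$ and
$2j$ are distinct points of a line $L_j$ of $\PG(2,8)$. The lines
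$L_1,\ldots,L_4$ are the zero sets of the forms in one of
\begin{gather*}
(x,\,y,\,z,\,x+y+z),\quad (x,\,y,\,x+y,\,z),\\
(x,\,y,\,x+y,\,x+\alpha y).
\end{gather*}
\end{itemize}
We use one fixed vector for each projective point and one fixed order for
each two-element set of points. There are thus $36^3+3\cdot36^4$ such
matrices.

\begin{theorem}\label{B}
The non-existence of an extremal Type II code of length $72$ with an
automorphism of order $7$ is equivalent to the following statement.

{\rm (B)} Let $K$ be a start code, let $\lambda,\lambda'$ be independent
linear forms on $K^\perp$, and let
$$A=\{(a,\lambda(a),\lambda'(a))\mid a\in K^\perp\}.$$
Then $\mu(a,b)<16$ for some nonzero $(a,b)\in A\times A^\perp$.
\end{theorem}

\bew
Let $C$ be extremal. Inverting all blocks interchanges $A$ and $A^\perp$, so
by Lemma \ref{twopairs} we may assume that $\dim A\in\{5,6\}$. Let $K$ be
$A^\perp$ shortened on the fifth pair. Then $K^\perp$ is $A$ punctured on
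that pair. By Lemma \ref{twopairs} the puncturing is injective and the two
deleted coordinates are independent linear forms. So $A$ has the stated form
and $\dim K=8-\dim A\in\{2,3\}$.

A dependence between columns $2j-1$ and $2j$ of $K$ would give a word of $A$
supported on pairs $j$ and $5$. So these columns are distinct points. If
$\dim K=3$, they span a line $L_j$. If $L_i=L_j$ for some $i\neq j$, then a
nonzero word of $K$ vanishes on pairs $i$ and $j$, again contradicting Lemma
\ref{twopairs}.

Among four distinct lines, either no three are concurrent, or exactly three
are, or all four are. Up to reordering, each type is a single projective
class. For the last type this holds because the six elements of
$\F_8\setminus\{0,1\}$ are the six cross ratios of one quadruple.

We may rescale columns by Remark \ref{rotate} and permute the pairs. We may
also interchange the two blocks of a pair, if we interchange the fixed points
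as well. Hence $K$ can be taken to be a start code, and (B) fails.

Conversely, if (B) fails for $A$, then $C_0\oplus A\oplus A^\perp$ is
invariant and self-dual by Lemma \ref{dec}. The fixed words have minimum
weight $16$, and all other words have weight at least $16$ by the definition
of $\mu$. Now apply (F4).
\eb

\begin{rem}{\rm
Statement (B) needs no classification of codes of length $10$, of which
\cite{FN} lists more than $70$ million. Call $a\in K^\perp$ {\em good} if
$\mu((a,0,0),(b,0,0))\geq16$ for all $b\in K$. In a counterexample, all
nonzero vectors of $\ker\lambda\cap\ker\lambda'$ are good. So one looks for a
subspace of codimension $2$ whose nonzero vectors lie in a set that depends
only on $K$. Each such subspace leaves $36$ choices of $\{\lambda,\lambda'\}$
up to scalars. We make no claim about the running time of this search.}
\end{rem}

\section{The dihedral group of order 10.}\label{ten}

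\subsection{Automorphisms of order 5.}

Let $C$ be an extremal Type II code of length $72$ with an automorphism $g$
of order $5$. By (F2) there are fourteen blocks and two fixed points. We
identify each block with the group $\langle\xi\rangle$ of fifth roots of
unity in $\F_{16}$, so that $g$ is multiplication by $\xi$.

For $a\in\F_{16}$ let $N(a):=a\overline a\in\F_4$, and let $w(a)$ be the
weight of $x\mapsto\Tr(ax)$ on $\langle\xi\rangle$. We have $w(a)=4$ for the
five elements with $N(a)=1$, because $\Tr(1)=0$ and $\Tr(\xi^k)=1$ for
$1\leq k\leq4$. There are only five words of weight $4$, so $w(a)=2$ for all
other $a\neq0$.

\begin{lemma}\label{fix5}
We have $C_0\cong e_8\oplus e_8$, with one fixed point in each summand.
\end{lemma}

\bew
The code $C_0$ is of Type II since $5\equiv1\pmod4$. No word of weight $4$ in
$C_0$ contains both fixed points, as it would give weight $12$ in $C$. But
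any two coordinates of $d_{16}^+$, and any two of $e_8$, lie in a word of
weight $4$. The claim follows from (F5).
\eb

The two summands divide the $72$ coordinates into {\em halves}. In each half
we label the fixed point by $0$ and the blocks by the nonzero $p\in\F_2^3$,
in such a way that $e_8$ is the code of affine functions. For
$v=(v_p)\in\F_{16}^7$ put $d_v(0):=1$ and $d_v(p):=5-2w(v_p)\in\{5,1,-3\}$,
and let
$$\widehat d_v(y):=\sum_{p\in\F_2^3}(-1)^{p\cdot y}d_v(p).$$
Adding the sixteen words of $e_8$ to $v$ gives binary words of the weights
$18\pm\frac12\widehat d_v(y)$. The least of these is
$$m(v):=18-\tfrac12\max_y|\widehat d_v(y)|.$$
Parseval's identity reads
\begin{equation}\label{parseval}
\sum_y\widehat d_v(y)^2=8\sum_p d_v(p)^2 .
\end{equation}

\begin{lemma}\label{graph}
There is a $7\times7$ matrix $U$ with $U\overline U^{\,T}=I$ such that
$C_1=\{(v,vU)\mid v\in\F_{16}^7\}$. For $v\neq0$ it satisfies
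\begin{equation}\label{mm}
m(v)+m(vU)\geq16 .
\end{equation}
\end{lemma}

\bew
Suppose that a nonzero word $v$ of $C_1$ is supported on one half. Then all
the numbers $18\pm\frac12\widehat d_v(y)$ are weights of nonzero words of
$C$, so they equal $16$ or $20$. Thus $\widehat d_v(y)=\pm4$, and
$\sum_pd_v(p)^2=16$ by \eqref{parseval}.

The same holds for $\omega v$ and $\omega^2v$, so the three sums add up to
$48$. On the other hand, the fixed point contributes $3$ to this total, a
nonzero entry of $v$ contributes $9+1+1$, and a zero entry contributes $75$.
The total is therefore at least $80$, a contradiction.

So $C_1$, which has dimension $7$, is the graph of a matrix $U$.
Self-duality says that $U\overline U^{\,T}=I$. By Lemma \ref{fix5} the left
side of \eqref{mm} is the least weight of a word obtained by adding a word of
$C_0$ to $(v,vU)$.
\eb

\begin{lemma}\label{rows}
Each row of $U$ has at most one zero entry.
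\end{lemma}

\bew
Let $u$ be a row, and let $n_\nu$ be the number of its entries of norm $\nu$.
For $a\neq0$, inequality \eqref{mm} gives $m(au)\geq16-w(a)$, that is,
$|\widehat d_{au}|\leq4+2w(a)$. If $N(a)=\nu^{-1}\neq1$, this bound is $8$,
and \eqref{parseval} gives
$$8+24n_0+8n_\nu\leq64\qquad(\nu=\omega,\omega^2).$$

Suppose that $n_0\geq2$. Then $n_0=2$ and $n_\omega,n_{\omega^2}\leq1$. The
norms of the entries add up to $1$, which forces $n_\omega=n_{\omega^2}=0$
and $n_1=5$. Choose $y\neq0$ orthogonal to the labels of the two zero
entries. Then
$$\widehat d_u(y)=1+5+5-3+4\cdot3=20,$$
whereas the bound for $a=1$ is $12$.
\eb

\subsection{The involution.}

\begin{theorem}\label{C}
The non-existence of an extremal Type II code of length $72$ with
$D_{10}\leq\Aut(C)$ is equivalent to the following statement.

{\rm (C)} Let $U\in\F_{16}^{7\times7}$ be symmetric with $U\overline U=I$,
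with first row in $\F_4^7$, and with at most one zero in each row. Then
$m(v)+m(vU)<16$ for some $v\neq0$.
\end{theorem}

\bew
Let $h\in\Aut(C)$ be an involution that inverts $g$. It preserves $C_0$, and
by (F2) it interchanges the two fixed points of $g$. So it interchanges the
halves. We label the second half by declaring that $h$ maps the point $x$ of
block $p$ in the first half to the point $x^{-1}$ of block $p$ in the second.
Then $g$ is still multiplication by $\xi$, and both copies of $e_8$ consist
of the affine functions.

Since $\Tr(ax^{-1})=\Tr(\overline ax)$ on $\langle\xi\rangle$, the involution
acts on $C_1$ by
\begin{equation}\label{h}
(v,v')\mapsto(\overline{v'},\overline v).
\end{equation}
The graph of $U$ is invariant under \eqref{h} exactly when $\overline UU=I$.
Together with $U\overline U^{\,T}=I$ this shows that $U$ is symmetric.

Let $D$ be diagonal with entries $D_p\in\langle\xi\rangle$. As $m(vD)=m(v)$,
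replacing $U$ by $DUD$ preserves \eqref{mm}, and it also preserves symmetry,
unitarity and the positions of the zeros. We have
$\F_{16}^*=\langle\xi\rangle\times\F_4^*$, and squaring permutes
$\langle\xi\rangle$. So we can choose the first entry of $D$ to move the
first diagonal entry of $U$ into $\F_4$, and the other entries of $D$ to do
the same for the rest of the first row. By Lemmas \ref{graph} and \ref{rows}
we obtain a counterexample to (C).

Conversely, let $U$ be a counterexample. Take $C_0=e_8\oplus e_8$ and let
$C_1$ be the graph of $U$. The resulting code is self-dual by Lemma
\ref{dec}, and it is invariant under $g$ and $h$. The words fixed by $g$ have
minimum weight $16$, and all other words have weight at least $16$ by
\eqref{mm}. So the code is extremal by (F4).
\eb

This completes the proof of Theorem \ref{main}.

\begin{rem}{\rm
Statement (C) involves a single fixed code, where \cite{FN} carries a list of
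$1920$ through the search. It can be tested row by row, since the first $k$
rows of $U$ determine $vU$ for all $v$ supported on the first $k$ places. As
with (A) and (B), we have not carried out this test, and we know of no
argument that avoids it.}
\end{rem}

\end{document}
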